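# Universal slowing and blockade of spin transfer by spin baths at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin chain whose sites are strongly coupled to fully polarized spin baths is known to transfer states at half its usual speed. We solve the strong-coupling problem for large baths of any nonzero polarization, with inhomogeneous couplings and with error bounds. The known transfer function is damped by a fixed factor per site, and a second branch appears that is slowed by a factor of four. We also prove that at nonzero temperature the slowing does not saturate. For strong coupling and large baths, the velocity of every signal through an equilibrium chain tends to zero, uniformly in the chain length and for all times.

***Introduction:—*** A chain of permanently coupled spins can carry a qubit from one end to the other [1,2], with a quality measured by a transfer function $f(t)$. Burgarth and Bose [3] asked what happens when every site exchanges excitations with a private bath of spins. For a strong collective coupling $G$ they found

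$$f(t)\approx\cos(Gt)\,f^0(t/2),\tag{1}$$

where $f^0$ refers to the chain without baths (see also [4]). Their derivation needs every bath spin to be in its ground state. If each of $M$ bath spins per site is flipped with probability $q$, a chain of length $N$ meets this condition with probability $(1-q)^{NM}$. For large baths this is negligible even at low temperature.

Thermal effects have been studied for a chain in a common bath [5] and for a single central spin, where the analogy with the Jaynes–Cummings model is well known [6]. That analogy is an instance of the quantum central limit theorem [7]. Jaynes–Cummings arrays have in turn been studied as spin chains and as transfer channels [8]. We know of no counterpart of Eq. (1) for thermal baths.

Here we obtain one, Eq. (11). It holds for every $q<1/2$ and shows that the loss is controlled by $qN$ rather than $qNM$. We then prove, in Eq. (20), that for $0<q<1/2$ the factor of two gives way to an unbounded slowing. The mechanism is an emergent Hilbert space fragmentation [9]. Han, Chen and Lake [10] showed that a chain with exact constraints can be eroded only slowly from its boundary, and De Roeck and Huveneers [11] proved asymptotic bounds on heat transport in certain disorder-free chains. In our problem the constraints are approximate on every bond, and we bound all signals at all times.

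***Model:—*** We take the Hamiltonian of Ref. [3], $H=H_S+H_I$, with

$$H_S=-\sum_{\ell=1}^{N-1}J_\ell(\sigma_\ell^+\sigma_{\ell+1}^-+\text{h.c.}),\qquad H_I=\sum_\ell h_\ell,\qquad h_\ell=-G(\sigma_\ell^+B_\ell+\sigma_\ell^-B_\ell^\dagger).$$

Here $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|$, and $B_\ell=\sum_ku_{k\ell}\tau^-_{k\ell}$ acts on the bath spins of site $\ell$. The real numbers $u_{k\ell}$ are arbitrary apart from $\sum_ku_{k\ell}^2=1$. A chain spin together with its bath is called a *cell*. We assume $|J_\ell|\le J\le G/2$ and put

$$\vartheta=\max_{k,\ell}|u_{k\ell}|,$$

which equals $M^{-1/2}$ for $M$ equally coupled spins.

In the bath state $\rho_B$ each spin is up, independently, with probability $q<1/2$. This is the thermal state in a strong uniform field, whose Zeeman term commutes with $H$ and is omitted. We write

$$p=1-2q,\qquad x=\frac q{1-q},\qquad \Gamma=G\sqrt p .$$

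Throughout, $C$ denotes positive constants that depend only on $q$.

Let the chain spins $2,\dots,N$ start in any state $\rho_C$ diagonal in the $z$ basis, for example all down. For $t\ge0$ the transfer function is

$$f(t)=\mathrm{Tr}\big[\sigma_N^-\,e^{-iHt}(\sigma_1^+\otimes\rho_C\otimes\rho_B)\,e^{iHt}\big],$$

and $f^0$ is the same function at $G=0$. The off-diagonal element of the transmitted qubit is multiplied by $f$. For $q=0$ and an all-down chain, $f$ is the amplitude in Eq. (1).

We first map each bath to one oscillator. Purify every bath spin with an inert partner, and use the basis

$$|o\rangle=\sqrt{1-q}\,|{\downarrow\downarrow}\rangle+\sqrt q\,|{\uparrow\uparrow}\rangle,\quad |a\rangle=|{\uparrow\downarrow}\rangle,\quad |b\rangle=|{\downarrow\uparrow}\rangle,\quad |o'\rangle=\sqrt q\,|{\downarrow\downarrow}\rangle-\sqrt{1-q}\,|{\uparrow\uparrow}\rangle .$$

Initially all pairs are in $|o\rangle$. Introduce two bosonic modes $\alpha,\beta$ with number states $|r,s\rangle$ and total number $\mathcal N$, and define

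$$W|r,s\rangle=\sqrt{r!\,s!}\sum_{\mathcal A,\mathcal B}\Big(\prod_{k\in\mathcal A\cup\mathcal B}u_k\Big)|\mathcal A,\mathcal B\rangle .$$

The sum runs over disjoint sets of sizes $r$ and $s$. The pairs in $\mathcal A$ are in $|a\rangle$, those in $\mathcal B$ are in $|b\rangle$, and the rest are in $|o\rangle$.

These vectors are orthogonal. Their squared norm is the probability that $r+s$ independent draws from the distribution $u_k^2$ are distinct. Hence

$$0\le1-W^\dagger W\le\min(1,\vartheta^2\mathcal N^2)\le\vartheta\mathcal N.\tag{2}$$

Applying $\tau^-_k$ to the basis states gives

$$BW|r,s\rangle=\sqrt{q(s+1)}\,W|r,s+1\rangle+\sqrt{(1-q)r}\,(1-\Theta)W|r-1,s\rangle+\sqrt q\sum_ku_k|o'\rangle\langle a|_k\,W|r,s\rangle,$$

where $\Theta=\sum_{k\in\mathcal A\cup\mathcal B}u_k^2\le1$. The term containing $\Theta$ and the last term have total squared norm at most

$$(1-q)\,r(r+s-1)\vartheta^2+qr\vartheta^2\le(r+s)^2\vartheta^2,$$

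and these remainders are orthogonal for different $(r,s)$. The same holds for $B^\dagger$, with the roles of $a$ and $b$ exchanged. Therefore

$$\|(hW-Wh')\varphi\|\le2G\vartheta\|\mathcal N\varphi\|,\qquad h'=-\Gamma(\sigma^+c+\sigma^-c^\dagger),\tag{3}$$

where $c=(\sqrt{1-q}\,\alpha+\sqrt q\,\beta^\dagger)/\sqrt p$ is a canonical mode.

With the independent mode $\tilde c=(\sqrt{1-q}\,\beta+\sqrt q\,\alpha^\dagger)/\sqrt p$, the initial state reads

$$|0,0\rangle=\sqrt{1-x}\,\sum_nx^{n/2}|n\rangle_c|n\rangle_{\tilde c}.\tag{4}$$

So $c$ is thermal, with occupation probabilities $(1-x)x^n$.

Let $H'=H_S+\sum_\ell h'_\ell$, and call $n_\ell=c_\ell^\dagger c_\ell+\sigma_\ell^+\sigma_\ell^-$ the *level* of cell $\ell$. Under $H'$ the number $\tilde c_\ell^\dagger\tilde c_\ell$ is conserved, and $\|[H',n_\ell]\|\le2J$. Since $\mathcal N_\ell$ is quadratic in $c_\ell,\tilde c_\ell$ and their adjoints, the evolved initial states obey $\|\mathcal N_\ell\varphi(t)\|\le C(1+Jt)$. Duhamel's formula with Eq. (3), followed by Eq. (2), shows that the transfer function $f'$ of the oscillator model satisfies

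$$|f(t)-f'(t)|\le CN\vartheta(1+Gt)(1+Jt).\tag{5}$$

***Results:—*** We shall twice use an averaging estimate of the usual Schrieffer–Wolff type [12]. Let $K$ and $F$ be Hermitian sums of nearest-neighbour terms of norm at most $CJ$. Suppose $F$ has $m$ terms, each connecting only eigenstates of $H_I$ whose energies differ by at least $\gamma$. Then

$$\big\|e^{-i(H_I+K+F)t}-e^{-i(H_I+K)t}\big\|\le Cm\frac J\gamma(1+J|t|).\tag{6}$$

To see this, choose $\chi$ with $\int\chi(s)e^{i\omega s}ds=1/\omega$ for $|\omega|\ge\gamma$ and $\int|\chi|\le C/\gamma$. It is obtained by Fourier transforming and rescaling a smooth function equal to $1/\omega$ outside $[-1,1]$. The operator $S=\int\chi(s)e^{iH_Is}Fe^{-iH_Is}ds$ is an anti-Hermitian sum of $m$ bond terms of norm at most $CJ/\gamma$, and $[H_I,S]=F$. Differentiating $e^{sS}(H_I+K+sF)e^{-sS}$ gives

$$e^S(H_I+K+F)e^{-S}-H_I-K=\int_0^1e^{sS}[S,K+sF]e^{-sS}ds .$$

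By locality the right side has norm at most $CmJ^2/\gamma$. Together with $\|e^S-1\|\le CmJ/\gamma$, this proves Eq. (6). In the oscillator model the argument applies in each sector of fixed excitation number.

On level $n$, with projector $Q_n$, the eigenvalues of $h'$ are $\pm\Gamma\sqrt n$. The eigenstates are $|{\downarrow},0\rangle$ for $n=0$ and $(|{\downarrow},n\rangle\mp|{\uparrow},n-1\rangle)/\sqrt2$ otherwise. The transition frequencies of $\sigma_n^+=Q_{n+1}\sigma^+Q_n$, in units of $\Gamma$, form the set

$$\Omega_n=\{\pm\lambda_n,\ \pm1/\lambda_n\},\qquad\lambda_n=\sqrt{n+1}+\sqrt n .$$

Each frequency belongs to exactly one transition. Because $\lambda_n$ increases from $\lambda_0=1$, the sets $\Omega_n$ are disjoint. The distance from an element of $\Omega_n$ to any other element of $\bigcup_{n'}\Omega_{n'}$ is at least

$$\frac1{\lambda_n}-\frac1{\lambda_{n+1}}=2\sqrt{n+1}-\sqrt n-\sqrt{n+2}\ \ge\ \tfrac14(n+2)^{-3/2}.\tag{7}$$

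A hopping process is therefore resonant only if one cell makes a transition and its neighbour makes the reverse transition. The two cells then exchange their states. The squared matrix element of $\sigma^+$ is $\kappa_0=1/2$ for $n=0$ and $\kappa_n=1/4$ for $n\ge1$. The resonant part of $H_S$ is thus

$$K=-\sum_\ell J_\ell\sum_{n\ge0}\kappa_n\,\mathrm{SWAP}_{\ell,\ell+1}\,(Q_n\otimes Q_{n+1}+Q_{n+1}\otimes Q_n),\tag{8}$$

which commutes with $\sum_\ell h_\ell'$.

The gaps (7) close at high levels, so we use a cutoff $n_*=\lceil C\ln(G/J)\rceil$ with $x^{n_*}\le J/G$. Write each bond in terms of the products $\sigma^+_{\ell,n}\sigma^-_{\ell+1,n'}$, where $\sigma_n^-=(\sigma_n^+)^\dagger$. Keep those with $n,n'\ge n_*$ unchanged, and remove the nonresonant part of the others by Eq. (6), with $\gamma=\Gamma(n_*+1)^{-3/2}/4$.

The subspace in which all levels are at most $n_*$ is invariant under the resulting Hamiltonian, whose hopping part equals $K$ there. Initial states outside this subspace have total weight at most $Nx^{n_*}$. Replacing $H_S$ by $K$ therefore changes $f'$ by at most

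$$CN\frac JG\ln^{3/2}\!\Big(\frac GJ\Big)(1+Jt).\tag{9}$$

The remaining problem can be solved exactly. Regard the cell states $|{\downarrow},n\rangle$ and $|{\uparrow},n\rangle$ as letters, and basis states of the chain as words. Write $\mathsf w\sim\mathsf w'$ if two words are related by exchanges of adjacent letters whose levels differ by one. This is a partially commutative monoid [13], and $K$ connects only equivalent words.

The transfer function is an average of the terms

$$\langle\mathsf{aw}|e^{iKt}\sigma_N^-(t)e^{-iKt}|\mathsf{a'w}\rangle,\qquad\mathsf a=({\downarrow},n),\quad\mathsf a'=({\uparrow},n),$$

where $\sigma^-(t)=e^{ih't}\sigma^-e^{-ih't}$. This operator lowers the level of the last cell by one. A nonzero term thus requires

$$\mathsf{aw}\sim\mathsf{ub},\qquad\mathsf{a'w}\sim\mathsf{ub'}$$

for some word $\mathsf u$ and letters $\mathsf b\ne\mathsf b'$. Counting letters gives $\mathsf b=\mathsf a$ and $\mathsf b'=\mathsf a'$.

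Suppose that $\mathsf w$ contains a third letter $\mathsf y$. Its level cannot differ by one from both $n$ and $n+1$, so assume it cannot be exchanged with $\mathsf a$. (The case of $\mathsf a'$ is symmetric.) Let $\pi$ delete all letters other than $\mathsf a$ and $\mathsf y$. Equivalent words have the same image under $\pi$. The second relation gives $\pi(\mathsf w)=\pi(\mathsf u)$, and the first then gives $\mathsf a\,\pi(\mathsf w)=\pi(\mathsf w)\,\mathsf a$. This forces $\pi(\mathsf w)$ to consist of $\mathsf a$'s only, a contradiction.

Hence *only configurations in which all $N$ oscillators hold the same number $n$ of quanta contribute*. They have probability $(1-x)^Nx^{nN}$. On words made of $\mathsf a$ and $\mathsf a'$, Eq. (8) is simply $K=\kappa_nH_S$. Moreover,

$$\langle{\downarrow},n|\sigma^-(t)|{\uparrow},n\rangle=\cos(\sqrt n\,\Gamma t)\cos(\sqrt{n+1}\,\Gamma t).\tag{10}$$

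Collecting Eqs. (5), (9) and (10), we obtain our first main result:

$$\boxed{f(t)=(1-x)^N\Big[\cos(\Gamma t)\,f^0\big(\tfrac t2\big)+f^0\big(\tfrac t4\big)\sum_{n\ge1}x^{nN}\cos(\sqrt n\,\Gamma t)\cos(\sqrt{n+1}\,\Gamma t)\Big]+\mathcal E}\tag{11}$$

with

$$|\mathcal E|\le CN(1+Jt)\Big[\frac JG\ln^{3/2}\!\Big(\frac GJ\Big)+\vartheta(1+Gt)\Big].$$

The leading term is independent of the bath sizes and of the individual couplings $u_{k\ell}$. For $q=0$ and an all-down chain only $r+s\le1$ occurs and the remainders in Eq. (3) vanish. The $\vartheta$ term is then absent and we recover Eq. (1).

At all times Eq. (11) gives

$$|f|\le\frac{(1-x)^N}{1-x^N}+|\mathcal E| .$$

The decay rate is sharp. If the bare chain transfers perfectly at time $t_0$ [2] and $2\Gamma t_0$ is a multiple of $\pi$, then

$$|f(2t_0)|\ge(1-x)^N\Big[1-\frac{x^N}{1-x^N}\Big]-|\mathcal E| .$$

For $q=0.01$ and $N=10$ the prefactor is about $0.90$, however many flipped spins the baths contain. For $qN\gg1$, on the other hand, no choice of the $J_\ell$ preserves coherence in this regime.

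Equation (11) leaves open whether a signal could pass incoherently, or at times so long that $\mathcal E$ is not small. We now bound all signals in the original spin model, with no relation assumed between $\vartheta$ and $J/G$.

Let $0<q<1/2$, and let $\rho$ be the equilibrium state in which every chain and bath spin is up independently with probability $q$. It commutes with every operator that conserves the excitation number. The sender prepares cells $1,\dots,j$ in an arbitrary state, while the other cells are in $\rho_{>j}$.

We follow the right edge of an operator, as in Ref. [14]. On operators with the Hilbert–Schmidt norm $\|\cdot\|_2$, let $U_t\psi=e^{-iHt}\psi e^{iHt}$. Let $\Pi_j$ project onto operators of the form $A\otimes\rho_{>j}^{1/2}$, with $\Pi_j=1$ for $j\ge N$ and $\Pi_j=0$ for $j<0$. Define

$$D_t(d)=\max_j\|(1-\Pi_{j+d})U_t\Pi_j\| .$$

The operator $\psi$ is a purification of the state $\psi\psi^\dagger$. Hence $D_t(d)$ bounds the trace distance between the state of the cells beyond $j+d$ and $\rho_{>j+d}$.

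A crude bound comes first. Every term of the generator $[H,\cdot\,]$ commutes with $\Pi_j$, except the bond $(j,j+1)$. The generator thus changes the position $R=\sum_jj(\Pi_j-\Pi_{j-1})$ by at most one, and its raising part has norm at most $2J$. After conjugation by $e^R$, its anti-Hermitian part has norm at most $4J\sinh1<5J$. So

$$D_t(d)\le e^{5J|t|-d}.\tag{12}$$

Now put

$$\varepsilon=\frac JG+\vartheta,\qquad T=\varepsilon^{-1/4},\qquad L=\lceil7\sqrt T\rceil+2,\qquad m=C_0L,$$

where the integer $C_0\ge4$ depends only on $q$ and is fixed below. We may assume that $\varepsilon$ is small, since otherwise Eq. (12) already implies the final result. The central estimate is

$$D_t(m)\le C/T\qquad\text{for }|t|\le T/J.\tag{13}$$

It says that a signal hardly advances $O(\sqrt T)$ cells in the time in which Eq. (12) would allow $O(T)$. To prove it, fix $\psi=A\otimes\rho_{>j}^{1/2}$ with $\|\psi\|_2=1$, and consider the *window* of cells $j+1,\dots,j+m$. We can take $j+m<N$. There are four steps.

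*(i) Levels of a spin cell.* For a window cell let $\nu=h^2/\Gamma^2$, let $\hat n$ be the integer nearest to $\nu$, and put $\zeta=\nu-\hat n$. Call $\min(\hat n,4)$ the *label* of the cell.

Let $w(E)$ be either $|\zeta|$ or the indicator of a label, as a function of the eigenvalue $E$ of $h$. For $E_n=\pm\Gamma\sqrt n$,

$$|w(E)-w(E_n)|\le\min\big(1,\,2|E^2/\Gamma^2-n|\big)\le C\sqrt{n+1}\,|E-E_n|/\Gamma .$$

Using Eq. (4), expand $\varphi=|{\uparrow}\rangle|0,0\rangle$ or $|{\downarrow}\rangle|0,0\rangle$ in eigenvectors of $h'$, and apply Eq. (3) to each. This gives

$$\|w(h)W\varphi-Ww(h')\varphi\|\le C\vartheta\sum_nx^{n/2}(n+1)^{3/2}\le C\vartheta .$$

Since $W^\dagger W\varphi=\varphi$, the label probabilities in $\rho$ are within $C\vartheta$ of their oscillator values. In particular,

$$\|\zeta\rho^{1/2}\|_2\le C\vartheta,\qquad\Pr(\text{label }0)\ge1/C,\qquad\Pr(\text{label }4)\ge1/C.\tag{14}$$

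*(ii) The levels stay sharp.* Put $\psi_t=e^{-iHt}\psi$, with $|t|\le T/J$, and expand $e^{-iHt}$ in a Dyson series in the bond $(j,j+1)$. At order $k$ there are $2^k$ products of contractions on the two sides of this bond. Each right factor $X$ changes the excitation number by a definite amount $\Delta$ with $|\Delta|\le k$, so that $X\rho^{1/2}=x^{-\Delta/2}\rho^{1/2}X$. For any operator $Y$ on the window it follows that

$$\|Y\psi_t\|_2\le e^{2T/\sqrt x}\,\|Y\rho^{1/2}\|_2.\tag{15}$$

In the state $\rho$, the operator $\delta=[B,B^\dagger]/p-1$ is a sum of independent centred variables with ranges $2u_k^2/p$. Hoeffding's inequality [15] gives $\Pr(\delta^2>y)\le2e^{-p^2y/2\vartheta^2}$.

Apply Eq. (15) to $Y=\mathbf 1[\delta^2>y]\,e^{is\nu}$, noting that $\nu$ commutes with $\rho$, and integrate over $y$. For every real $s$,

$$\|\delta e^{is\nu}\psi_t\|_2^2\le\int_0^\infty\min\big(1,\,2e^{4T/\sqrt x-p^2y/2\vartheta^2}\big)\,dy\le C\vartheta^2T .$$

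From $p\nu=\sigma^+\sigma^-BB^\dagger+\sigma^-\sigma^+B^\dagger B$ we get $[\nu,\sigma^\pm]=\pm\sigma^\pm(1+\delta)$. Differentiating in $\theta$ then yields, for $0\le\theta\le2\pi$,

$$\big\|\big(e^{i\theta(\nu\mp1)}\sigma^\pm e^{-i\theta\nu}-\sigma^\pm\big)e^{is\nu}\psi_t\big\|_2\le C\vartheta\sqrt T.\tag{16}$$

Let $\Phi=e^{2\pi i\nu}$. Taking $\theta=s=2\pi$ gives $\|[\Phi,\sigma^\pm]\psi_t\|_2\le C\vartheta\sqrt T$. Since $\Phi$ commutes with $H_I$, we have $\|[H,\Phi]\psi_t\|_2\le CJ\vartheta\sqrt T$. Integrating in time, and using Eq. (14) and $4|\zeta|\le|\Phi-1|\le2\pi|\zeta|$, we find

$$\|\zeta\psi_t\|_2+\|\zeta\sigma^\pm\psi_t\|_2\le C\vartheta T^{3/2}.\tag{17}$$

Let $\hat Q_n$ project onto $|\nu-n|\le10^{-6}$, and let $\hat Q=\sum_n\hat Q_n$. Define $\hat\sigma_n^+=\hat Q_{n+1}\sigma^+\hat Q_n$, its adjoint $\hat\sigma_n^-$, and the contractions $\hat\sigma^\pm=\sum_n\hat\sigma_n^\pm$. Then $\hat\sigma^\pm$ is the average over $\theta\in[0,2\pi]$ of $\hat Qe^{i\theta(\hat n\mp1)}\sigma^\pm e^{-i\theta\hat n}\hat Q$.

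Both $1-\hat Q$ and $|e^{i\theta\hat n}-e^{i\theta\nu}|$ are at most $C|\zeta|$. By Eqs. (16) and (17), each step in

$$\sigma^\pm e^{-i\theta\hat n}\hat Q\psi_t\approx\sigma^\pm e^{-i\theta\nu}\psi_t\approx e^{-i\theta(\nu\mp1)}\sigma^\pm\psi_t\approx e^{-i\theta(\hat n\mp1)}\hat Q\sigma^\pm\psi_t$$

has error at most $C\vartheta T^{3/2}$, and so does $\hat Q\sigma^\pm\psi_t\approx\sigma^\pm\psi_t$. Hence

$$\|(\sigma^\pm-\hat\sigma^\pm)\psi_t\|_2\le C\vartheta T^{3/2}.\tag{18}$$

*(iii) Constrained dynamics.* Replace $\sigma^\pm$ by $\hat\sigma^\pm$ on the bonds inside the window. By Eq. (18) and Duhamel's formula, this changes $\psi_t$ by at most $Cm\vartheta T^{5/2}$.

Next drop the products $\hat\sigma^\pm_{\ell,n}\hat\sigma^\mp_{\ell+1,n'}$ with $n\ne n'$ and $\min(n,n')\le3$. The frequencies of $\hat\sigma_n^\pm$ lie within $0.002\,\Gamma$ of $\Gamma\Omega_n$. By Eq. (7), the dropped terms have frequencies of modulus at least $(5^{-3/2}/4-0.004)\Gamma>\Gamma/100$, so Eq. (6) applies.

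The resulting Hamiltonian $\hat H$ still conserves excitations. Let $\hat U_t$ be conjugation by $e^{-i\hat Ht}$. Applying the two estimates to $\psi$ and to $\psi^\dagger$ gives

$$\|(U_t-\hat U_t)\psi\|_2\le Cm\big(\vartheta T^{5/2}+TJ/G\big)\le C\varepsilon T^3=C/T.\tag{19}$$

Under $\hat H$ the word of labels in the window changes in only two ways. An inner bond can exchange adjacent labels that differ by one. The two bonds joining the window to the outside can *rewrite* the first or the last label. An inner bond vanishes when its left label is at most 1 and its right label is at least 3.

Divide the window into disjoint pairs of adjacent cells. Call a word *good* if at least $2L$ pairs read $04$, and call the bond within the $L$th such pair its *cut*. By Eq. (14) and Hoeffding's inequality, we can choose $C_0$ so that the word is good with probability at least $1-e^{-L}$.

We claim that after any sequence of moves with at most $23T$ rewrites, a good word still has a label at most 1 on the left of its cut and at least 3 on the right.

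Follow the labels as distinguishable tokens. Nothing crosses the cut before the claim first fails, so the two sides can be treated separately. On the left choose tokens $z_1,\dots,z_L$, ordered towards the cut, with labels alternating between 0 and 4, and with $z_L$ the 0 at the cut. Let $t_i$ be the first moment at which $z_i$ occupies the end cell of the window.

Two facts hold. First, $t_i<t_{i+1}$ whenever $t_{i+1}$ is finite, because $z_{i+1}$ cannot pass $z_i$ until one of them has been rewritten. Second, up to time $t_i$, any token that has passed $z_i$ and now lies on its inner side has label 1 if $z_i$ is a 0, and label 3 if $z_i$ is a 4. Indeed, it needed that label to pass and cannot have been rewritten since.

The tokens $z_1,\dots,z_{i-1}$ lie on the inner side of $z_i$ at time $t_i$, and on the inner side of $z_{i+1}$ at time $t_{i+1}$. Each of them must therefore be rewritten in between. Bringing $z_L$ to the end thus takes at least

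$$\sum_{i=1}^{L-1}(i-1)=\frac{(L-1)(L-2)}2>23T$$

rewrites. So $z_L$ keeps its label 0, and the token at the cut is either $z_L$ or a 1 that has passed it. The same argument on the right leaves a 4 or a 3 at the cut. This proves the claim.

*(iv) No signal crosses the cut.* Let $P_b$ project onto good words with cut $b$. These projectors commute with $\rho$, so $\psi=\sum_bP_b\psi P_b$ up to an error $e^{-L/2}$. Let $O=1-\Pi_{j+m}$, which acts only to the right of the window, and let $\hat U_t^b$ be the evolution with bond $b$ deleted.

Expand $\hat U_t^\dagger O\hat U_t$ and $\hat U_t^{b\dagger}O\hat U_t^b$ in Dyson series in the two outer bonds. By the claim, their terms of total order $k\le23T$ agree on $P_b\psi P_b$. The outer bonds contribute a generator of norm at most $4J$ for a total time at most $2T/J$. The rest of each series is therefore bounded by

$$\sum_{k>23T}\frac{(8T)^k}{k!}\le e^{(8e-23)T}\le e^{-T}.$$

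The map $\hat U_t^{b\dagger}O\hat U_t^b$ acts only to the right of $b$, so it does not touch $A$. Summing over $b$, we obtain

$$\|\hat U_t^\dagger O\hat U_t\psi-A\otimes\Xi\|_2\le\eta,\qquad\eta=e^{-L/2}+2me^{-T},$$

with $\Xi$ independent of $A$. For $A=\rho_{\le j}^{1/2}$ the operator $\psi=\rho^{1/2}$ is stationary and $O\psi=0$, so $\|\Xi\|_2\le\eta$. For every $A$ it follows that $\|O\hat U_t\psi\|_2\le2\eta\le C/T$. Together with Eq. (19), this proves Eq. (13).

It remains to iterate. Let $R_m=\lceil R/m\rceil$. For $|t|\le T/J$, write $U_t=\sum_kU^{(k)}$, where $U^{(k)}$ changes $R_m$ by $k$. The blocks of $U^{(k)}$ have orthogonal domains and orthogonal ranges. Hence $\|U^{(k)}\|\le1$, and Eqs. (12) and (13), used for both signs of $t$, give

$$\|U^{(k)}\|\le\min\big(C/T,\ e^{5T-(|k|-1)m}\big)\qquad(|k|\ge2).$$

Take $\mu=T^{-1/2}$. Then

$$\|e^{\mu R_m}U_te^{-\mu R_m}\|\le1+\sum_k|e^{\mu k}-1|\,\|U^{(k)}\|\le1+C\mu .$$

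Here the terms with $|k|\le10\sqrt T$ contribute at most $C\mu(1+T^{-1}\sum|k|)\le C\mu$. Since $m\ge2\sqrt T$, each remaining term is at most $e^{-0.3|k|\sqrt T}$, and together they contribute at most $Ce^{-3T}$.

Multiplying these bounds over successive time steps gives, for arbitrary $t$,

$$D_t(d)\le\exp\big[C\mu(1+J|t|/T)-\mu(d/m-1)\big].$$

With $m\le C\sqrt T$, this is our second main result. *For $0<q<1/2$, any chain length, any couplings, any state prepared in cells $1,\dots,j$ and all times, the state $\varrho(t)$ of all chain and bath spins beyond cell $j+d$ satisfies*

$$\boxed{\tfrac12\|\varrho(t)-\rho_{>j+d}\|_1\le C\,e^{-(d-v|t|)/\xi},\qquad v=CJ\Big(\frac JG+\vartheta\Big)^{1/8}}\tag{20}$$

*with $\xi=C(J/G+\vartheta)^{-1/4}$.* The velocity $v$ tends to zero for strong coupling and large baths, in whichever order these limits are taken. At $q=0$, by contrast, Eq. (1) keeps half of the bare velocity however large $G$ is.

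***Conclusion:—*** The factor-of-two law of Ref. [3] is the zero-temperature term of Eq. (11). On the positive side, it survives in large baths containing many flipped spins, provided that $qN\ll1$, with $G$ replaced by $G\sqrt{1-2q}$. On the negative side, coherence is damped by a factor $1-x$ per site, and at nonzero temperature strong coupling to large baths slows every signal without bound.

Unlike the zero-temperature law, these results use the chain geometry and the exchange form of $H_S$, and the closed formula concerns end-to-end transfer. They do not cover unpolarized baths. Equation (20) is an upper bound on the velocity: we do not claim that the exponent $1/8$ is optimal, or that the chain is localized at finite $G$.
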